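\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Rp}{{\mathbb R_+}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\FC}{{\mathcal{FC}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}{\Large \bf
The Laplace operator on the cone of Radon measures\\ via Poisson exponentials
}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}

\noindent
Kondratiev, Lytvynov and Vershik attached a Laplace operator to the law of a measure-valued L\'evy process on a Riemannian manifold $X$. They showed that this operator is essentially self-adjoint and that it generates a diffusion of independently moving atoms. We give a short proof of these results. One resolvent formula for Poisson exponentials yields both the essential self-adjointness and the semigroup, without Fock spaces or multiple stochastic integrals. One convergent series controls both the number and the mass of the atoms that visit a bounded set. We also show that the Laplace operator is essentially self-adjoint if and only if the Laplace--Beltrami operator of $X$ is, and we construct and identify the diffusion without this hypothesis.}

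\section{Introduction}

Analysis on spaces of point measures has its origin in the representation theory of diffeomorphism groups \cite{VGG}. For the Poisson measure on configurations in a Riemannian manifold $X$, it leads to a Laplace operator whose diffusion consists of independent Brownian particles \cite{AKR,KLR}. If each particle also carries a mass, the configuration space is replaced by the cone $\K(X)$ of discrete Radon measures, and the Poisson measure by the law $\mu$ of a measure-valued L\'evy process, for example the gamma measure. The atoms are then typically dense in $X$.

Kondratiev, Lytvynov and Vershik \cite{KLV} defined a Laplace operator $L$ in $L^2(\K(X),\mu)$. Their main result has an analytic half and a probabilistic half. First, $L$ is essentially self-adjoint on bounded smooth cylinder functions \cite[Theorem~19]{KLV}. Second, $L$ generates an explicit continuous Markov process, which can be started at every point of an explicit set $\Theta$ of full measure \cite[Theorem~21]{KLV}. In this paper, we prove both halves, using no result of \cite{KLV}. The quasi-invariance theorems of \cite{KLV}, which motivate the definition of $L$, are not needed and are not discussed.

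In \cite{KLV}, the analytic half is obtained by passing to the Fock space through multiple stochastic integrals, as in \cite{Surgailis,AKR}. One applies the theorem on cores of a differential second quantization, identifies the algebraic Fock space with polynomials and the annihilation operators with difference operators, and then approximates polynomials by bounded functions.

A second known method uses the products $\prod_z(1+f(z))$, taken over all particles $z$. One looks for a class of functions $f$, subject to pointwise bounds, that is stable under the one-particle heat flow. See \cite[Proposition~4.1]{AKR}, \cite{DSSuzuki}, and the recent paper \cite{DSSodini}, which treats a different Laplace operator on the cone. The core so obtained is made of products in which $f$ need not have compact support, so a further argument is required to reach the given cylinder functions. In \cite[Theorem~3.5 and Remark~3.8]{Roeckner}, this is done in $L^1$, while the $L^2$ statement is referred to second quantization.

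We use the same products, but impose no pointwise bound on $f$. After normalization, their inner products in the graph norm of $L$ are explicit functions of one-particle inner products. Formulas of this kind are familiar for exponential vectors in a Fock space \cite[Chap.~II]{Parthasarathy}; here they come from differentiating the generating functional of the Poisson measure. They show that every approximation of $f$ in the one-particle graph norm lifts to an approximation in the graph norm of $L$. The resolvent equation can then be solved by an explicit integral, which gives the essential self-adjointness and the semigroup together.

In the probabilistic half, we keep the idea of Kondratiev, Lytvynov and R\"ockner \cite{KLR2}, also followed in \cite{KLV}, that in a short time only finitely many particles can halve their distance to the origin. We bound the probability of this event by $Ce^{-|z|}$, where $|z|$ is the initial distance. The rest follows from the convergence of $\sum_i e^{-c|z_i|}$, a series which appears already in \cite{KLR}. No ordering of the particles, no comparison theorem for stochastic equations, and no exit-time estimate uniform over $X$ is needed. The generator is identified by testing on products, as in \cite{KLR,KLR2}.

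\section{Poisson exponentials}

\subsection{The measure $\mu$}

Let $X$ be a separable connected smooth Riemannian manifold, with volume $dx$, distance $d_X$ and Laplace--Beltrami operator $\Delta^X$. We do not assume that $X$ is complete. Let $l$ be a strictly positive $C^1$ function on $\Rp:=(0,\infty)$ with $\int_{\Rp}l(s)\min\{1,s^{-1}\}\,ds<\infty$. Put
$$d\lambda(s):=\frac{l(s)}s\,ds,\qquad \hat X:=\Rp\times X,\qquad d\varkappa(s,x):=d\lambda(s)\,dx.$$

The cone $\K(X)$ consists of the Radon measures $\eta=\sum_i s_i\delta_{x_i}$ with $s_i>0$ and distinct $x_i$. It carries the vague topology. We identify $\eta$ with the configuration $\gamma=\{(s_i,x_i)\}$ in $\hat X$. This is a Borel isomorphism of $\K(X)$ onto a set of full measure for the Poisson measure with intensity $\varkappa$, see \cite[Theorem~6.2]{HKPR}. The Poisson measure, viewed on $\K(X)$, is the law $\mu$ of the measure-valued L\'evy process with intensity $\lambda$. We write $\la\varphi,\gamma\ra:=\sum_{z\in\gamma}\varphi(z)$.

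We need two standard properties of a Poisson measure, see e.g.\ \cite{LP}. The Mecke identity
\begin{equation}\label{mecke}
\int\sum_{z\in\gamma}H(\gamma,z)\,d\mu=\int\!\!\int_{\hat X} H(\gamma\cup\{z\},z)\,d\varkappa(z)\,d\mu
\end{equation}
holds whenever one side converges absolutely. The generating functional is
\begin{equation}\label{gen}
\int\prod_{z\in\gamma}(1+h(z))\,d\mu=\exp\int_{\hat X} h\,d\varkappa,\qquad h\in L^1(\varkappa).
\end{equation}
Function spaces are complex, and $(\cdot,\cdot)$ is the inner product of $L^2(\varkappa)$ or $L^2(\mu)$, linear in the first argument. The constant $C$ may change from line to line.

For $f\in L^1(\varkappa)\cap L^2(\varkappa)$, the {\it Poisson exponential} is
$$e_f:=\exp\Big(-\int_{\hat X} f\,d\varkappa\Big)\prod_{z\in\gamma}(1+f(z)).$$
Formula \eqref{gen} with $h=f+\bar g+f\bar g$ gives
\begin{equation}\label{gram}
(e_f,e_g)=e^{(f,g)}.
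\end{equation}
In particular, $f\mapsto e_f$ is continuous for the $L^2$ norms.

Let $\D:=C_0^\infty(\hat X)$, the subscript $0$ meaning compact support, and put
$$\D_-:=\{f\in\D\mid -1<f\le0\},\qquad \D_*:=\{e^\varphi-1\mid\varphi\in\D\}.$$
Up to constant factors, the $e_f$ with $f\in\D_-$ are the functions $e^{-\la\varphi,\gamma\ra}$ with $0\le\varphi\in\D$. These functions are bounded, form a multiplicative family, and generate the Borel $\sigma$-algebra. By the monotone class theorem, they are total in $L^2(\mu)$.

\subsection{The one-particle operator}

The coordinate $y=\log s$ identifies $\hat X$ with the Riemannian product $\R\times X$, whose gradient we denote by $\nabla$. Then $d\varkappa=w(y)\,dy\,dx$ with $w(y):=l(e^y)$. Let
$$A:=A_1+\tfrac12\Delta^X,\qquad
A_1:=\frac1{2w}\,\partial_y\,w\,\partial_y
=\frac12\Big(s^2\partial_s^2+s\,\partial_s+s^2\,\frac{l'(s)}{l(s)}\,\partial_s\Big),$$
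with domain $\D$. For $f,g\in\D$, integration by parts gives
$$\int_{\hat X} Af\,d\varkappa=0,\qquad
-(Af,g)=\mathfrak a(f,g):=\frac12\int_{\hat X}\nabla f\cdot\nabla\bar g\,d\varkappa.$$
We denote by $\bar A$ the closure of $A$, by $A_F$ its Friedrichs extension, and by $D(\mathfrak a)$ the domain of the closure of $\mathfrak a$. This closure is a Dirichlet form, so $P_t:=e^{tA_F}$ preserves real functions and contracts the norms of $L^1(\varkappa)$ and $L^\infty(\varkappa)$.

\section{Laplace operator}

Let $\FC$ be the space of cylinder functions
\begin{equation}\label{cyl}
F=q(\la\varphi_1,\gamma\ra,\dots,\la\varphi_N,\gamma\ra),
\end{equation}
where $\varphi_1,\dots,\varphi_N\in\D$ are real and $q\in C_b^\infty(\R^N)$. The Laplace operator and the Dirichlet integral of \cite{KLV} are given on $\FC$ by
$$LF:=\sum_{z\in\gamma}A_zF,\qquad
\E(F,G):=\frac12\int\sum_{z\in\gamma}\nabla_zF\cdot\nabla_z\bar G\,d\mu.$$
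The subscript $z$ means that the point $z$ is moved while the other points of $\gamma$ stay fixed. By the chain rule,
\begin{equation}\label{chain}
LF=\sum_j(\partial_jq)\,\la A\varphi_j,\gamma\ra
+\frac12\sum_{i,j}(\partial_i\partial_jq)\,\la\nabla\varphi_i\cdot\nabla\varphi_j,\gamma\ra,
\end{equation}
so $LF\in L^2(\mu)$. The function $z\mapsto F(\gamma\cup\{z\})$ coincides off $\gamma$ with a smooth function that is constant outside a compact set. Applying \eqref{mecke}, integrating by parts in $z$, and applying \eqref{mecke} again, we get
$$\E(F,G)=-(LF,G),\qquad F,G\in\FC.$$
The space $\FC$ is dense, since it contains $e_f$ for $f\in\D_-$. Thus $L$ is a symmetric nonpositive operator in $L^2(\mu)$, which is \cite[Theorem~16]{KLV}. We denote by $\bar L$ its closure, by $L_F$ its Friedrichs extension, and by $D(\E)$ the domain of the closure of $\E$.

\begin{theorem}\label{thm1}
{\rm(i)} For each real $f\in\D$ and $t\ge0$, we have $e^{tL_F}e_f=e_{P_tf}$.

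{\rm(ii)} If $\Delta^X$ is essentially self-adjoint on $C_0^\infty(X)$, then $L$ is essentially self-adjoint on $\FC$.
\end{theorem}

\begin{remark}
The hypothesis of (ii) holds on every complete manifold \cite{Strichartz}. It is not listed in the statement of \cite[Theorem~19]{KLV}, but the proof given there uses it as a known fact. Remark~\ref{converse} shows that it is necessary.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Step 1. {\it The $e_f$ with $f\in\D_*$ span a core of $\bar L$, on which $\bar L$ acts by formula \eqref{chain}.}

Fix $\varphi_1,\dots,\varphi_N$, with supports in a compact set $\Lambda$. Suppose that smooth functions $q_k$ converge to $q$ pointwise, together with their derivatives of order at most two, and that all of these are bounded by a common function $Ce^{C|u|}$, $u\in\R^N$. Then the expressions \eqref{cyl} and \eqref{chain} converge in $L^2(\mu)$. Indeed, they are dominated by $C\exp(C\,\#(\gamma\cap\Lambda))$, and a Poisson variable has all exponential moments.

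Take $q_k=\chi(\cdot/k)\,q$, where $\chi\in C_0^\infty(\R^N)$ equals one near the origin and $q$ is the exponential of a complex linear form. We see that $e^{\la\varphi,\gamma\ra}\in D(\bar L)$ for each $\varphi\in\D$, and that \eqref{chain} holds for it. This function is a constant multiple of $e_f$ with $f=e^\varphi-1$.

Conversely, each $q\in C_b^\infty(\R^N)$ is a limit, in the above sense, of trigonometric polynomials. To obtain them, extend $\chi(\cdot/k)\,q$ periodically from a large cube, and take a partial Fourier sum within $1/k$ of it in the $C^2$ norm. Hence $\FC$ lies in the graph closure of the span of the $e_f$, $f\in\D_*$.

\medskip
Step 2. {\it On real functions $f\in L^1(\varkappa)$, the map $f\mapsto e_f$ sends $D(\mathfrak a)$ into $D(\E)$ and $D(\bar A)$ into $D(\bar L)$. It is continuous and bounded on bounded sets, for the form norms and the graph norms respectively.}

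Let $f,g\in\D_*$. The operator $L$ acts on one factor of $e_g$ at a time, and $\int Ag\,d\varkappa=0$. Therefore
$$\bar Le_g=\frac{d}{d\theta}\Big|_{\theta=0}e_{g+\theta Ag}.$$
We may differentiate \eqref{gram} under the integral sign, by the same domination as in Step~1. One differentiation gives
\begin{equation}\label{gram1}
(e_h,\bar Le_g)=(h,Ag)\,e^{(h,g)},\qquad h\in L^1(\varkappa)\cap L^2(\varkappa).
\end{equation}
Taking $h=f$, and then taking $h=f+\theta Af$ and differentiating again, we get
\begin{equation}\label{gram2}
\begin{aligned}
\E(e_f,e_g)&=\mathfrak a(f,g)\,e^{(f,g)},\\
(\bar Le_f,\bar Le_g)&=\big[(Af,Ag)+\mathfrak a(f,g)^2\big]\,e^{(f,g)}.
\end{aligned}
\end{equation}

If $f\in\D$ is real, then $(1+i/k)f\in\D_*$, because $1+(1+i/k)f$ takes no value in $(-\infty,0]$. So every real $f\in D(\bar A)\cap L^1(\varkappa)$ is a graph limit of functions $f_k\in\D_*$. By \eqref{gram} and \eqref{gram2}, the graph inner product of $e_{f_j}$ and $e_{f_k}$ has a limit as $j,k\to\infty$. Hence $(e_{f_k})$ is a Cauchy sequence in $D(\bar L)$, and its limit is $e_f$ by \eqref{gram}. The second formula in \eqref{gram2} passes to the limit, and it gives the continuity and boundedness. The first formula in \eqref{gram2} gives the statement about the form domains in the same way.

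\medskip
Step 3. {\it The resolvent.} Fix a real $f\in\D$ and $\alpha>0$, and put $f_t:=P_tf$. The functions $f_t$ are real and integrable. The curve $t\mapsto f_t$ is bounded and continuous in $D(A_F)$, hence in $D(\mathfrak a)$. By Step~2, the integral
\begin{equation}\label{res}
U:=\int_0^\infty e^{-\alpha t}\,e_{f_t}\,dt
\end{equation}
converges in $D(\E)$. For $g\in\D_*$, formulas \eqref{gram} and \eqref{gram1} give
$$\frac d{dt}\,(e_{f_t},e_g)=(f_t,Ag)\,e^{(f_t,g)}=(e_{f_t},\bar Le_g).$$
Multiplying by $e^{-\alpha t}$ and integrating by parts, we obtain
$$(U,(\alpha-\bar L)G)=(e_f,G)$$
for $G=e_g$, and so, by Step~1, for all $G\in\FC$. Since $U\in D(\E)$, the left hand side equals $\alpha(U,G)+\E(U,G)$. Hence $U=(\alpha-L_F)^{-1}e_f$. Statement (i) follows from the uniqueness of the Laplace transform.

Suppose now that $A_F=\bar A$. Then, by Step~2, the integral \eqref{res} converges in $D(\bar L)$, so that $e_f=(\alpha-\bar L)U$. These $e_f$ are total. Thus $\alpha-L$ has dense range, and the nonpositive operator $L$ is essentially self-adjoint.

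\medskip
Step 4. {\it Under the hypothesis of {\rm(ii)}, $A_F=\bar A$.}

If two operators $T_1,T_2$ are essentially self-adjoint, then so is $T_1\otimes1+1\otimes T_2$ on the algebraic tensor product of their domains \cite[Theorem~VIII.33]{RS}. It therefore suffices to treat $A_1$ on $C_0^\infty(\R)$, for which we use the classical cut-off argument, cf.\ \cite{Strichartz}.

Let $u\in L^2(\R,w\,dy)$ be real and $A_1^*u=u$. Then $((wu)'-w'u)'=2wu$ in the sense of distributions, so $u\in H^1_{\rm loc}(\R)$ and $(wu')'=2wu$. Testing this equation with $\chi^2u$, for a real $\chi\in C_0^\infty(\R)$, gives
$$\int_\R\big[((\chi u)')^2+2\chi^2u^2\big]\,w\,dy=\int_\R(\chi')^2u^2\,w\,dy.$$
Take $\chi(0)=1$, replace $\chi$ by $\chi(\cdot/k)$, and let $k\to\infty$. We get $u=0$, as required.
\end{proof}

\begin{remark}\label{converse}
The converse of (ii) also holds. For $h\in\D$, put $Jh:=\frac d{d\theta}\big|_{\theta=0}e_{\theta h}$. By \eqref{gram} and \eqref{gram1}, $J$ extends to an isometry of $L^2(\varkappa)$ into $L^2(\mu)$, and
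$$(Jh,e_g)=(h,g),\qquad (Jh,\bar Le_g)=(h,Ag),\qquad g\in\D_*.$$
By Step~1, $L^*Jh=JA^*h$ for $h\in D(A^*)$. Suppose that $\Delta^X$ is not essentially self-adjoint, as happens for an open Euclidean ball. Then, for each $c>0$, there is $v\ne0$ in $L^2(X)$ with $\frac12(\Delta^X)^*v=cv$. Fix $0\ne u\in C_0^\infty(\R)$ and put $h:=u\otimes v$, so that $A^*h=(A_1u+cu)\otimes v$. For large $c$, we get $(L^*Jh,Jh)=(A^*h,h)>0$. Since $\bar L$ is nonpositive, $L^*\ne\bar L$.
\end{remark}

\section{Diffusion process}

From now on, let $\varkappa(\hat X)=\infty$. This holds in the case $\lambda(\Rp)=\infty$ studied in \cite{KLV}. Fix $x_0\in X$. Let $|s|_\lambda$ be the $\lambda$-measure of the interval between $s$ and $1$, and put
$$|x|_X:=d_X(x,x_0),\qquad |z|:=\max\{|s|_\lambda,|x|_X\}\quad\text{for }z=(s,x).$$
Define
$$V(r):=\varkappa\{z\mid|z|<r\},\qquad N_\eta(r):=\#\{z\in\gamma\mid |z|<r\}.$$
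The state space, with the vague topology, is
$$\Theta:=\Big\{\eta\in\K(X)\ \Big|\ \eta\text{ has infinitely many atoms and }\sup_{r\in\N}\frac{N_\eta(r)}{V(r)}<\infty\Big\}.$$
Condition (C1) below makes $V$ finite. Under $\mu$, the family $(N_\eta(r))_{r\in\N}$ is distributed as a standard Poisson process observed at the times $V(r)\to\infty$. So $\mu(\Theta)=1$ by the strong law of large numbers.

We assume that $l\in C^2(\Rp)$ and
\begin{equation}\label{condl}
M:=\sup_{s>0}l(s)<\infty,\qquad
\sup_{s>0}\frac{s\,l'(s)}{l(s)}<\infty,\qquad
\sup_{0<s<1/2}\frac{s\,l'(s)}{l(s)\log s}<\infty.
\end{equation}
Then $b:=w'/(2w)$ is a $C^1$ function with $b\le c_0$ for some $c_0>0$, and $y\,b(y)\le C(1+y^2)$. The latter bound is the usual non-explosion condition \cite[Section~6]{GS}. Hence the equation
\begin{equation}\label{sde}
dY(t)=dW(t)+b(Y(t))\,dt,
\end{equation}
driven by a real Brownian motion $W$ with $W(0)=0$, has a unique strong solution for all times.

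By a {\it particle started at} $z=(s,x)$ we mean a process $\xi(t)=(Z(t),B(t))$, where $Z=e^Y$, the process $Y$ solves \eqref{sde} with $Y(0)=\log s$, and $B$ is an independent Brownian motion on $X$ with $B(0)=x$. It is a diffusion on $\hat X$ with differential generator $A$.

\begin{theorem}\label{thm2}
Let $l\in C^2(\Rp)$ satisfy \eqref{condl}, let $d:=\dim X\ge2$, and assume the following.
\begin{itemize}
\item[\rm(C1)] For some $m\in\N$, the volume $v(r)$ of $\{x\mid|x|_X<r\}$ satisfies $v(\beta r)\le C\beta^mv(r)$ for all $r>0$ and $\beta\ge1$.
\item[\rm(C2)] Brownian motion on $X$ does not explode.
\item[\rm(C3)] For some $n\in\N$ and $D,\varepsilon>0$, its transition density satisfies
$$p(t,x,x')\le Ct^{-n/2}\exp\big[-d_X(x,x')^2/(Dt)\big],\qquad 0<t\le\varepsilon,\quad x,x'\in X.$$
\end{itemize}
Given $\eta=\sum_{i=1}^\infty s_i\delta_{x_i}\in\Theta$, let $\xi_i=(Z_i,B_i)$ be independent particles started at $z_i=(s_i,x_i)$, and put
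$$\mathfrak X(t):=\sum_{i=1}^\infty Z_i(t)\,\delta_{B_i(t)}.$$

{\rm(i)} Almost surely, the path $\mathfrak X$ belongs to $\Omega:=C([0,\infty)\to\Theta)$.

{\rm(ii)} Let $\mathbb P_\eta$ be the law of $\mathfrak X$ on the cylinder $\sigma$-algebra of $\Omega$. Under $(\mathbb P_\eta)_{\eta\in\Theta}$, the coordinate process, with its natural filtration and shifts, is a time homogeneous Markov process. Its transition probability $\mathbb P_t(\eta,\cdot)$ is the law of $\mathfrak X(t)$.

{\rm(iii)} For $t>0$ and $F\in L^2(\mu)$,
\begin{equation}\label{ident}
\int_\Theta F(\eta')\,\mathbb P_t(\eta,d\eta')=(e^{tL_F}F)(\eta)\qquad\text{for $\mu$-a.a.\ }\eta.
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~21]{KLV} imply \eqref{condl}. There, $l'$ is integrable, so $l$ is bounded, and the last supremum is taken over $(0,1)$. The interval $(0,1/2)$ has the advantage of admitting the gamma measure, $l(s)=e^{-s}$, for which the last quotient is unbounded near $s=1$.
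\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\lambda_+:=\lambda((1,\infty))<\infty$. We will use twice that
\begin{equation}\label{mass}
|s|_\lambda>\lambda_+\ \text{ implies }\ s<1,\qquad\text{and}\qquad
\lambda((s,s'))\le M\log(s'/s)\ \text{ for }s<s'.
\end{equation}
Since $V(r)=\big(\min\{r,\lambda((0,1))\}+\min\{r,\lambda_+\}\big)v(r)$, condition (C1) gives $V(2r)\le CV(r)$ and shows that $v$ and $V$ grow at most polynomially. Consequently, for $\eta\in\Theta$,
\begin{equation}\label{series}
\int_Xe^{-|x|_X}\,dx<\infty,\qquad\sum_{i=1}^\infty e^{-c|z_i|}<\infty\quad\text{for all }c>0.
\end{equation}

(i) Step 1. {\it A particle started at $z=(s,x)$ satisfies
\begin{equation}\label{half}
\operatorname{Prob}\Big(\inf_{t\le\varepsilon}|\xi(t)|<|z|/2\Big)\le Ce^{-|z|},
\end{equation}
with $C$ independent of $z$.} We may assume that $R:=|z|>\max\{4,\lambda_+\}$.

Suppose that $|s|_\lambda=R$, so that $s<1$. If $|Z(t)|_\lambda<R/2$ for some $t\le\varepsilon$, then $Z(t)>s$, and \eqref{mass} and \eqref{sde} give
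$$R/2<\lambda((s,Z(t)))\le M\,(Y(t)-Y(0))\le M\,(W(t)+c_0\varepsilon).$$
So \eqref{half} follows from the Gaussian tail of $\sup_{t\le\varepsilon}W(t)$.

Suppose that $|x|_X=R$. Let $|x'|_X\le R$ and $\delta:=d_X(x',x'')\ge R/4$. Then $\delta\ge1$ and $R+|x''|_X\le 2R+\delta\le9\delta$. By (C3), for $0<t\le\varepsilon$,
$$p(t,x',x'')\le Ct^{-n/2}e^{-1/(2Dt)}\,e^{-\delta^2/(2D\varepsilon)}\le Ce^{-9\delta}\le Ce^{-R}e^{-|x''|_X}.$$
Integrating in $x''$ and using \eqref{series}, we find that a Brownian motion started at $x'$ satisfies
\begin{equation}\label{fixed}
\operatorname{Prob}\big(d_X(x',B(t))\ge R/4\big)\le Ce^{-R},\qquad |x'|_X\le R,\quad 0\le t\le\varepsilon.
\end{equation}
We finish by the usual stopping argument, cf.\ \cite[Appendix~A]{Nelson}. Start $B$ at $x$, and let $\tau$ be the first time at which $|B|_X=R/2$. If $\tau\le\varepsilon$, then $B(\varepsilon)$ is at distance at least $R/4$ from $x$ or from $B(\tau)$. By \eqref{fixed} and the strong Markov property, each of these events has probability at most $Ce^{-R}$. This proves \eqref{half}.

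\medskip
Step 2. {\it Almost surely, $B_i(t)\ne B_j(t)$ for all $t\ge0$ and $i\ne j$.}

This is the classical fact that Brownian motion does not hit a submanifold of codimension at least two, applied to the diagonal of $X\times X$. We recall the proof. Let $\rho$ be the distance to the diagonal. Near a point of the diagonal, Fermi coordinates give $|\nabla\rho|=1$ and $\Delta\rho=(d-1)/\rho+O(1)$. So $\psi:=\log\rho+\sqrt\rho$ satisfies
$$\Delta\psi=(d-2)\rho^{-2}+\tfrac14(2d-3)\rho^{-3/2}+O(\rho^{-1})\ge0$$
off the diagonal, in a small neighborhood $\mathcal O$ of that point. Until the pair $(B_i,B_j)$ leaves $\mathcal O$ or meets the diagonal, $\psi(B_i,B_j)$ is a local submartingale bounded from above, and so it cannot tend to $-\infty$. Hence a pair started in $\mathcal O$ off the diagonal does not meet the diagonal before leaving $\mathcal O$. It remains to cover the diagonal by countably many such sets and to apply the Markov property at rational times.

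\medskip
Step 3. By \eqref{series}, \eqref{half} and the Borel--Cantelli lemma, there is almost surely a $k\in\N$ such that
\begin{equation}\label{far}
|\xi_i(t)|\ge|z_i|/2,\qquad i>k,\quad 0\le t\le\varepsilon.
\end{equation}
For $t\le\varepsilon$ and $r\in\N$, it follows that
\begin{equation}\label{count}
\#\{i\mid|\xi_i(t)|<r\}\le k+N_\eta(2r)\le KV(r),
\end{equation}
where $K$ depends only on $k$ and $\eta$.

Let $\varphi\in C_0(X)$. For all large $i$, the number $|z_i|/2$ exceeds both $\lambda_+$ and the maximum of $|x|_X$ on $\operatorname{supp}\varphi$. If, for such an $i>k$, we have $B_i(t)\in\operatorname{supp}\varphi$, then \eqref{far} and \eqref{mass} give $|z_i|/2\le|Z_i(t)|_\lambda\le-M\log Z_i(t)$. Thus, for all large $i$,
$$\sup_{t\le\varepsilon}Z_i(t)\,|\varphi(B_i(t))|\le\|\varphi\|_\infty\,e^{-|z_i|/(2M)}.$$
By \eqref{series}, the series $\sum_iZ_i(t)\varphi(B_i(t))$ converges absolutely and uniformly on $[0,\varepsilon]$. So $\mathfrak X(t)$ is a Radon measure and is vaguely continuous in $t\in[0,\varepsilon]$. It belongs to $\Theta$ by Step~2 and \eqref{count}. Restarting the particles at the times $\varepsilon,2\varepsilon,\dots$, we obtain (i).

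\medskip
(ii) The law $\mathbb P_\eta$ does not depend on how the atoms of $\eta$ are numbered. They can be numbered measurably in $\eta$, see \cite[Section~6.1]{LP}, so $\eta\mapsto\mathbb P_\eta$ is a kernel. Given the paths of all particles up to time $t$, the processes $\xi_i(t+\cdot)$ are independent particles started at the points $\xi_i(t)$. By (i) and Step~2, these points number the atoms of $\mathfrak X(t)\in\Theta$. So the conditional law of $\mathfrak X(t+\cdot)$ is $\mathbb P_{\mathfrak X(t)}$. Being a function of $\mathfrak X(t)$, it is also the conditional law given $(\mathfrak X(u))_{u\le t}$.

\medskip
(iii) Let $p_tf(z)$ denote the expectation of $f(\xi(t))$ for a particle started at $z$. We first check that $p_tf=P_tf$ a.e.\ for real $f\in\D$. The function $u:=(\alpha-A_F)^{-1}f$, $\alpha>0$, is a bounded weak solution of $(\alpha-A)u=f$. Since the coefficients of $A$ are $C^1$, interior elliptic regularity gives $u\in C^2(\hat X)$. By It\^o's formula,
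$$e^{-\alpha t}u(\xi(t))+\int_0^te^{-\alpha r}f(\xi(r))\,dr$$
is a bounded martingale, whence $u=\int_0^\infty e^{-\alpha t}p_tf\,dt$. For $g\in\D$, the continuous functions $(p_tf,g)$ and $(P_tf,g)$ of $t$ thus have the same Laplace transform, so they coincide.

Choosing $g_k\in\D$ with $0\le g_k\uparrow1$, and using that particles do not explode, we also get
$$\int_{\hat X} P_tf\,d\varkappa=\lim_k\,(P_tf,g_k)=\lim_k\,(f,p_tg_k)=\int_{\hat X} f\,d\varkappa.$$

Now let $f\in\D_-$. By independence and bounded convergence, and then by Theorem~\ref{thm1}\,(i),
$$\int_\Theta e_f(\eta')\,\mathbb P_t(\eta,d\eta')
=\exp\Big(-\int_{\hat X} f\,d\varkappa\Big)\prod_{i=1}^\infty(1+p_tf(z_i))
=e_{P_tf}(\eta)=(e^{tL_F}e_f)(\eta)$$
for $\mu$-a.a.\ $\eta$. The bounded Borel functions $F$ satisfying \eqref{ident} form a vector space that is closed under bounded pointwise limits. We have just shown that it contains the multiplicative family $e^{-\la\varphi,\gamma\ra}$, $0\le\varphi\in\D$. By the monotone class theorem, it contains all bounded Borel functions. Monotone convergence extends \eqref{ident} to nonnegative $F\in L^2(\mu)$, and linearity to all $F\in L^2(\mu)$.
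\end{proof}

\begin{thebibliography}{99}

\bibitem{AKR} Albeverio, S., Kondratiev, Yu.G., R\"ockner, M.: Analysis and geometry on configuration spaces. J. Funct. Anal. 154 (1998), 444--500.

\bibitem{DSSodini} Dello Schiavo, L., Sodini, G.E.: Essential self-adjointness for the generators of the Vershik and Gamma diffusions. arXiv:2612.13250.

\bibitem{DSSuzuki} Dello Schiavo, L., Suzuki, K.: Configuration spaces over singular spaces II. Curvature. arXiv:2205.01379.

\bibitem{GS} Gihman, I.I., Skorohod, A.V.: Stochastic Differential Equations. Springer, 1972.

\bibitem{HKPR} Hagedorn, D., Kondratiev, Y., Pasurek, T., R\"ockner, M.: Gibbs states over the cone of discrete measures. J. Funct. Anal. 264 (2013), 2550--2583.

\bibitem{KLR} Kondratiev, Y., Lytvynov, E., R\"ockner, M.: The heat semigroup on configuration spaces. Publ. Res. Inst. Math. Sci. 39 (2003), 1--48.

\bibitem{KLR2} Kondratiev, Y., Lytvynov, E., R\"ockner, M.: Non-equilibrium stochastic dynamics in continuum: The free case. Condens. Matter Phys. 11 (2008), 701--721.

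\bibitem{KLV} Kondratiev, Y., Lytvynov, E., Vershik, A.: Laplace operators on the cone of Radon measures. J. Funct. Anal. 269 (2015), 2947--2976; arXiv:1503.00750.

\bibitem{LP} Last, G., Penrose, M.: Lectures on the Poisson Process. Cambridge University Press, 2018.

\bibitem{Nelson} Nelson, E.: Feynman integrals and the Schr\"odinger equation. J. Math. Phys. 5 (1964), 332--343.

\bibitem{Parthasarathy} Parthasarathy, K.R.: An Introduction to Quantum Stochastic Calculus. Birkh\"auser, 1992.

\bibitem{RS} Reed, M., Simon, B.: Methods of Modern Mathematical Physics I. Functional Analysis. Academic Press, 1980.

\bibitem{Roeckner} R\"ockner, M.: Stochastic analysis on configuration spaces: basic ideas and recent results. arXiv:math/9803162.

\bibitem{Strichartz} Strichartz, R.S.: Analysis of the Laplacian on the complete Riemannian manifold. J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Surgailis} Surgailis, D.: On multiple Poisson stochastic integrals and associated Markov semigroups. Probab. Math. Statist. 3 (1984), 217--239.

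\bibitem{VGG} Vershik, A.M., Gel'fand, I.M., Graev, M.I.: Representations of the group of diffeomorphisms. Russian Math. Surveys 30 (1975), no.~6, 1--50.

\end{thebibliography}

\end{document}
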